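# Euler characteristics and the size of abelian gauge groups of Weierstrass models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a sharp inequality for the action of the gauge group of a Calabi–Yau Weierstrass threefold on its charged matter, when the gauge group is abelian and the base is a weak del Pezzo surface. Averaging it over the group shows that the Euler characteristic of a crepant resolution controls the Tate–Shafarevich group and the heights of sections. We deduce explicit bounds on abelian charges and discrete symmetries in six-dimensional F-theory. Over $\mathbb P^2$, a U(1)-model has charges less than $9500$, and a $\mathbb Z/n$-model has $n<4800$. The same method proves the massless charge sufficiency proposed by Morrison and Taylor, for arbitrary gauge groups.

## 1 Introduction

F-theory attaches a compact group to an elliptic Calabi–Yau threefold. Its semisimple part is read from the singular fibers. For many simple groups, Esole, Jefferson and Kang [EJK] computed the Euler characteristic of a crepant resolution by pushing Chern classes forward to the base. The abelian part is global: the U(1) factors come from the Mordell–Weil group, and the discrete factors from the Tate–Shafarevich group [DG].

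How large this part can be is a basic open question. Elliptic Calabi–Yau threefolds are bounded [Gr, FHS], but the proofs give no numbers. Explicit bounds are known for the Picard number of the base [BL] and for the Mordell–Weil rank [GMPSW]. We know of no earlier numerical bound on the charges or on the order of a Tate–Shafarevich class.

Anomaly cancellation does not bound the charges. Taylor and Turner [TT] found infinite families of anomaly-free U(1) spectra with no tensor multiplets, the case of the base $\mathbb P^2$. Raghuram and Taylor [RT] argued that charges as large as $21$ occur in F-theory.

The purpose of this paper is to bound these quantities by means of the Euler characteristic.

### 1.1 Conventions

We work over $\mathbb C$. The base $B$ is a smooth projective surface with $L=-K_B$ nef and big, so $1\le L^2\le9$. Its function field is $K$. We fix a Weierstrass model
$$W:\ y^2=x^3+fx+g,\qquad f\in H^0(4L),\quad g\in H^0(6L),$$
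with zero section $\sigma$ and generic fiber $\mathcal E$. Every projection to $B$ is denoted $\pi$, and we often omit $\pi^*$. We write $t_+=\max(t,0)$, and $\varphi$ is Euler's function.

Let $r$ be the rank of $\mathcal E(K)$. For $v\in\mathcal E(K)\otimes\mathbb R$, let $s(v)$ be its Shioda class and $b(v)=-\pi_*(s(v)^2)$ its height. We put $|v|^2=L\cdot b(v)$. This form is positive definite, as one sees by restricting to a very general curve in a multiple of $|L|$. Its determinant is $\mathrm{Reg}$. Over $\mathbb P^2$ we identify $b(v)$ with its degree.

### 1.2 Abelian models

We call $W$ an *abelian model* if its singularities are isolated and have small analytic resolutions. Fix such a crepant resolution $\widehat W$, which need not be projective, and put $\chi=\chi(\widehat W)$.

The gauge group $A$ is an extension
$$0\to\mathcal E(K)\otimes\mathbb R/\mathbb Z\to A\to\mathrm{Sha}\to0 .$$
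The singular points carry $N=30L^2+\chi/2$ hypermultiplets, on which $A$ acts by characters $x_1,\dots,x_N:A\to\mathbb R/\mathbb Z$. Section 2 gives the definitions. The *charges* of a section $P$ are the integers $q_i$ with $x_i(tP)=tq_i$.

Define the *weight* of $\xi\in A$ by
$$\mathrm{wt}(\xi)=\sum_{i=1}^N w(x_i(\xi)),\qquad w(x)=x^2(1-x)^2\quad(0\le x\le1).$$
Let $d$ be the translation invariant distance on $A$ given by $|\cdot|$. It is infinite between different components.

### 1.3 The weight inequality and its consequences

**Theorem 1.1.** *For every abelian model and every $\xi\in A$,*
$$\mathrm{wt}(\xi)\ \ge\ L^2-\frac1{L^2}\max_{m\ge1}\Big(\frac{L^2}{m}-d(\xi,A[m])^2\Big)_+^2 .$$
*If $B=\mathbb P^2$ and $\kappa_m=(m+2)/m^2$, then*
$$\mathrm{wt}(\xi)\ \ge\ 9-\max_{m\ge1}\Big(\kappa_m-\tfrac13\,d(\xi,A[m])^2\Big)_+^2 .$$

In particular, $\mathrm{wt}(\xi)\ge L^2(1-1/m^2)$ if $\xi$ has order $m$ in $\mathrm{Sha}$. Section 7 gives a nonzero $\xi$ for which the second inequality is an equality.

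**Theorem 1.2.** *Let $W$ be an abelian model.*

*(a) If $\mathrm{Sha}$ has an element of order $n$, then $-n\chi\le60L^2\sum_{m\mid n}\varphi(m)/m^2$.*

*(b) If $B=\mathbb P^2$ and $r=1$, the height $b$ of a generator satisfies $-\chi\sqrt b\le1216$. If moreover $\chi<0$, its charges satisfy $|q_i|<1490/|\chi|$.*

The next theorem makes no assumption on $\chi$.

**Theorem 1.3.** *Let $W$ be an abelian model.*

*(a) If $B=\mathbb P^2$ and $r=0$, every element of $\mathrm{Sha}$ has order less than $4800$.*

*(b) If $B=\mathbb P^2$ and $r=1$, a generator has height $b<6\cdot10^7$ and charges $|q_i|<9500$.*

*(c) For every $B$ and $r$, one has $|\mathrm{Sha}|\sqrt{\mathrm{Reg}}<10^{307}$.*

The last theorem allows any gauge group. Morrison and Taylor [MT] found evidence that the massless states generate the charge lattice when $-K_B$ is positive on every gauge curve. They called this property massless charge sufficiency. Dually, it says that integrality of a divisor class can be tested on the components of fibers.

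**Theorem 1.4.** *Let $X\to W$ be a projective crepant resolution that is flat over $B$. Assume $L\cdot\Sigma>0$ for every curve $\Sigma\subset B$ over which $W$ is singular. If $\mu\in\mathrm{Pic}(X)_{\mathbb Q}$ has integral degree on every curve in a fiber, then $\mu\in\mathrm{Pic}(X)+\pi^*\mathrm{Pic}(B)_{\mathbb Q}$.*

### 1.4 Strategy

A torsion element of $A$ is a genus one fibration with a $\mathbb Q$-divisor $D$ of degree one on the fibers. We study the number
$$\delta(D)=\pi_*D^3-\tfrac34(\pi_*D^2)^2,$$
which does not change when a divisor from $B$ is added to $D$.

We first prove the pushforward formula $4\delta=L^2-\mathrm{wt}$. Formulas of this kind are familiar in physics from anomalies and one-loop Chern–Simons terms [Pa, GKK], and appear for genus one fibrations in [PS].

The main step is an upper bound on $\delta$, in the spirit of Bogomolov's instability theorem. We compare the volume of $D$ with its volume on an elliptic surface. If $\delta>0$, the comparison produces a multisection of small degree.

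Theorem 1.1 then says that $A$ is a code in $(\mathbb R/\mathbb Z)^N$ with large minimum distance. Attaching codes to nodes is an idea of Beauville [Be]. We finish with the moment arguments of Plotkin, Delsarte and Levenshtein; see [Le].

### 1.5 Organization of the paper

Section 2 defines the charges and computes $\chi$. Section 3 proves the pushforward formula, and Section 4 proves Theorem 1.1. Section 5 derives Theorems 1.2 and 1.3, and Section 6 proves Theorem 1.4. Section 7 gives examples, and Section 8 discusses the results.

## 2 Charges and the Euler Characteristic

In Sections 2, 3 and 5, $W$ is an abelian model. The fibers of $\widehat W$ are then irreducible outside a finite set, so every vertical divisor is pulled back from the base.

### 2.1 Deformation to nodes

Let $U$ be a small ball around the image of a singular point. By Friedman [Fr, §4], the small resolution has a deformation whose exceptional curves are disjoint $(-1,-1)$-curves; see also [BKL]. It contracts to a deformation of the singularity.

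The Tjurina algebra is generated over $\mathcal O_U$ by $1$ and $x$, so every deformation of the singularity comes from varying $f$ and $g$. We obtain Weierstrass models $W_t\to U$ with a simultaneous small resolution, such that $W_t$ has only nodes for $t\ne0$.

The exceptional curves of these nodes define classes in $H_2(\widehat W_U,\mathbb Z)$. Listing them over all singular points, with repetitions, gives $\beta_1,\dots,\beta_N$.

**Lemma 2.1.** *We have $\chi=2N-60L^2$ and $\chi\le2(11-L^2+r)$.*

*Proof.* The systems $|4L|$ and $|6L|$ are free, so a general Weierstrass model over $B$ is smooth. Its Euler characteristic is $-60L^2$ [EJK]. Up to diffeomorphism, $\widehat W$ is obtained from it by $N$ conifold transitions, and each adds $2$.

The manifold $\widehat W$ is Moishezon with $H^1(\mathcal O)=H^2(\mathcal O)=0$. Hence $b_1=0$, and $b_2$ is the rank of $\mathrm{Cl}(W)$, which is $\rho(B)+1+r=11-L^2+r$. The holomorphic three-form and its conjugate give $b_3\ge2$. Thus $\chi\le2b_2$. ∎

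### 2.2 The gauge group

Let $K_p$ be the field of germs of meromorphic functions at $p\in B$. The group $\mathrm{Sha}\subset H^1(K,\mathcal E)$ consists of the classes that vanish over every $K_p$. Let $\mathrm{Sel}$ be its preimage in $H^1(K,\mathcal E_{\rm tors})$. The Kummer sequence gives
$$0\to\mathcal E(K)\otimes\mathbb Q/\mathbb Z\to\mathrm{Sel}\to\mathrm{Sha}\to0 .$$
We define $A$ by pushing out along $\mathbb Q/\mathbb Z\subset\mathbb R/\mathbb Z$. Thus $\mathrm{Sel}$ is dense in $A$.

An element $\xi\in\mathrm{Sel}$ is the class of a pair $(Y_K,D)$, where $Y_K$ is a torsor under $\mathcal E$ and $D\in\mathrm{Pic}(Y_K)_{\mathbb Q}$ has degree one. Adding $v\in\mathcal E(K)\otimes\mathbb Q$ to $D$ adds $v$ to $\xi$. If $mD$ is the class of a divisor, then $m\xi=0$.

Suppose $\beta_i$ lies over $p$. The map $P\mapsto([P]-\sigma)\cdot\beta_i$ is a homomorphism $\mathcal E(K_p)\to\mathbb Z$. Since $\xi$ restricts to an element of $\mathcal E(K_p)\otimes\mathbb Q/\mathbb Z$, we obtain $x_i(\xi)\in\mathbb Q/\mathbb Z$. The character $x_i$ extends continuously to $A$.

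**Lemma 2.2.** *The pair $(Y_K,D)$ has a normal projective model $Y$, flat over $B$, on which $D$ is $\mathbb Q$-Cartier and $\pi$-ample. Away from the images of the singular points, $Y$ is locally isomorphic to $W$ over $B$. Over a ball $U$ as above, it is the relative ample model of $D$ on a smooth threefold $X_U$. Here $X_U$ is obtained from $\widehat W_U$ by flops, and $D$ is nef on it.*

*Proof.* Take a relative minimal model $X'$ of the torsor over $B$. Over any small ball it is bimeromorphic to $\widehat W$. Both are minimal there, so they are isomorphic in codimension one [Ko]. Hence $K_{X'}$ is numerically trivial over $B$, and all vertical divisors are pullbacks.

It follows that $D$ is big and movable over $B$. Let $Y$ be its relative ample model. Locally over $B$, a sequence of flops of $\widehat W$ makes $D$ nef and preserves smoothness [Ko]. The local descriptions follow from the uniqueness of ample models. Finally, $Y$ is Cohen–Macaulay with one-dimensional fibers, so it is flat. ∎

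## 3 The Pushforward Formula

Fix $n\ge3$. Let $\mathcal M$ be the stack of pairs $(C,\mathcal A)$, where $C$ is a genus one curve of Kodaira type $\mathrm I_0$, $\mathrm I_1$, $\mathrm{II}$, $\mathrm I_2$ or $\mathrm{III}$, and $\mathcal A$ is ample of degree $n$. This is a smooth quotient stack. We use its rational Chow ring [EG].

The reducible curves form smooth irreducible substacks $Z_x$ of codimension two. On $Z_x$ the two components have degrees $nx$ and $n(1-x)$, with $0<x\le\frac12$. On the universal curve put $D=c_1(\mathcal A)/n$, and let $\lambda=c_1(\pi_*\omega_\pi)$.

**Lemma 3.1.** *On $\mathcal M$ we have $4\delta(D)=\lambda^2-\sum_xw(x)[Z_x]$.*

*Proof.* First consider the open substack $\mathcal M^\circ$ of integral curves. Let $\mathcal W=[\mathbb A^2/\mathbb G_m]$ be the stack of Weierstrass cubics, and define
$$\iota:\mathcal W\times B\mathbb G_m\to\mathcal M^\circ,\qquad(C,\sigma,\ell)\mapsto(C,\mathcal O(n\sigma)\otimes\ell).$$
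This map is étale and surjective. Over the smooth, nodal and cuspidal strata it is finite, of degrees $n^2$, $n$ and $1$.

The Chow groups of the three strata upstairs are spanned by polynomials in $\lambda$ and $c=c_1(\pi_*\mathcal A)$. By the projection formula the same holds downstairs. The closures of the nodal and cuspidal strata are cut out by the discriminant and by the two Weierstrass coefficients of the Jacobian. Their classes are therefore multiples of $\lambda$ and $\lambda^2$.

Thus $\lambda$ and $c$ generate the Chow ring of $\mathcal M^\circ$. They are algebraically independent upstairs, so $\iota^*$ is injective. Upstairs, $\pi_*\sigma^2=-\lambda$ and $\pi_*\sigma^3=\lambda^2$. Hence $4\delta=\lambda^2$ on $\mathcal M^\circ$.

By excision, $4\delta=\lambda^2-\sum c_x[Z_x]$ on $\mathcal M$ for some constants $c_x$. To compute them, take the family
$$y^2=u^4+a_2u^2v^2+a_3uv^3+a_4v^4\tag{3.1}$$
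over $\mathbb P^2$, with $a_i$ general of degree $i$. Here $\lambda$ is the class of a line, and $v=0$ defines two disjoint sections $\sigma_0$ and $\sigma_1$.

The family meets the reducible locus transversally, at the twelve points $a_3=a_2^2-4a_4=0$. There the two sections lie on different components. For $D=(1-x)\sigma_0+x\sigma_1$ and $p=x(1-x)$, we find
$$4\delta=4(1-3p)-3(1-2p)^2=1-12p^2 .$$
So $c_x=p^2=w(x)$. ∎

**Theorem 3.2.** *For $\xi\in\mathrm{Sel}$, the model of Lemma 2.2 satisfies $4\delta(D)=L^2-\mathrm{wt}(\xi)$.*

*Proof.* Choose $n\ge3$ so that $\mathcal A=\mathcal O(nD)$ is a line bundle.

Suppose first that $W$ has only nodes. Near a node, the resolved fiber has two components. Choosing a local section through each puts the fibration in the form (3.1). The condition that the singularity be a node says that $a_3$ and $a_2^2-4a_4$ are local coordinates on $B$.

A flop of either component gives an isomorphic fibration, and changes the degrees of $D$ only by signs and integers. So on $X_U$ the degrees are $x_i(\xi)$ and $1-x_i(\xi)$. If one of them is zero, the fiber of $Y$ is integral. Otherwise $B\to\mathcal M$ meets the corresponding $Z_x$ transversally. Since $\lambda=L$, Lemma 3.1 gives the formula.

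In general, use the deformations of §2.1, with parameter $t$ in a disc $T$. Flops deform in families [KM, Theorem 11.10], so we obtain a deformation of $X_U$ over $U\times T$. The bundle $\mathcal A$ extends because $H^2(\mathcal O)=0$, and it stays nef.

For $k>0$ we have $R^1\pi_*\mathcal A^k=0$. Hence $\pi_*\mathcal A^k$ is locally free and commutes with base change. The relative ample model is therefore a flat family over $U\times T$ that extends $Y_U$. For $t\ne0$ it is of the nodal kind just treated, with the same numbers $x_i(\xi)$.

Choose a smooth function $\theta:U\to[0,1]$ with compact support, equal to $1$ near the center. For small $t\ne0$, restrict the family to the graph of $t\theta$ and glue it to $Y$ outside $U$. Do this at every singular point. The result is a continuous map from $B$ to $\mathcal M$. It is holomorphic and transversal to the $Z_x$ wherever it meets them.

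By Riemann–Roch, $\delta$ is a universal polynomial in the Chern classes of the bundles $\pi_*\mathcal A^k$. These classes and $\lambda$ are unchanged under the homotopy $t\to0$. The formula follows from Lemma 3.1, read in rational cohomology. ∎

As a special case we recover the anomaly equations [Pa].

**Corollary 3.3.** *A section of height $b$ has $\sum q_i^2=6L\cdot b$ and $\sum q_i^4=3b^2$.*

*Proof.* Let $s$ be its Shioda class. For small rational $t>0$, the model of $D=\sigma+ts$ is a fixed small modification of $W$. Since $s|_\sigma=0$,
$$\delta=L^2+t^3s^3-\tfrac34(L+t^2b)^2 .$$
Compare the coefficients of $t^2$ and $t^4$ in Theorem 3.2. ∎

## 4 Proof of the Weight Inequality

In this section we allow $W$ to have any canonical singularities, for use in Section 6. Let $Y\to B$ be a normal projective fibration that is locally isomorphic to $W$ outside a finite subset of $B$, with transition maps given by translations. Let $D$ be a $\pi$-ample $\mathbb Q$-divisor of degree one on the fibers. After adding a divisor from $B$, assume $\pi_*D^2=0$.

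Fix a very ample $H$ on $B$ and a very general $C\in|H|$. Put $S=\pi^{-1}(C)$. Its minimal resolution $\widetilde S$ is a relatively minimal genus one surface with canonical class $\pi^*(K_C+L|_C)$. Denote its fiber class by $F$.

Let $E\subset Y$ be a prime divisor of degree $m>0$ on the fibers. Let $\Gamma\subset\widetilde S$ be the strict transform of $E\cap S$. Since $D^2=0$ and $D\cdot F=1$ on $\widetilde S$, we can write
$$\Gamma/m=D+cF+z,\qquad z\cdot D=z\cdot F=0,\qquad c=D\cdot\Gamma/m .\tag{4.1}$$
Put $\nu_H(E)=-z^2$, and let $v_E=E/m-D\in\mathcal E(K)\otimes\mathbb Q$.

Split $z$ into its part along the exceptional curves of $\widetilde S\to S$ and the orthogonal part. As in Shioda's height formula [Sh], this gives
$$\nu_H(E)\ge H\cdot b(v_E).\tag{4.2}$$
Suppose $m=1$ and $E$ contains the singular curve of $Y$ over a curve $\Sigma\subset B$. Then each point of $C\cap\Sigma$ adds a diagonal entry of an inverse Cartan matrix. Such an entry is at least $\frac12$, so
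$$\nu_H(E)\ge\tfrac12H\cdot\Sigma .\tag{4.3}$$

**Proposition 4.1.** *If $\delta=\delta(D)>0$, there is a prime divisor $E$ of some degree $m>0$ such that*
$$2\sqrt{\delta H^2}\le\frac{L\cdot H}{m}-\nu_H(E).$$
*If $B=\mathbb P^2$ and $H$ is a line, then $2\sqrt\delta\le\kappa_m-\nu_H(E)$.*

*Proof.* Put $D_u=D+uH$. Then
$$D_u^3=\delta+3u^2H^2,\qquad(D_u|_S)^2=2uH^2 .$$
Let $u_0$ be the least $u$ for which $D_u$ is pseudoeffective on $Y$. Let $e\ge0$ be the least $u$ for which $D_u|_S$ is nef.

The derivative of $\mathrm{vol}(D_u)$ is three times the restricted volume along $S$ [LM, Corollary 4.25]. For large $u$ the divisor $D_u$ is ample, so
$$\delta+3u^2H^2\le3\int_{u_0}^u\mathrm{vol}(D_t|_S)\,dt .\tag{4.4}$$
For $t\ge e$ the integrand is $2tH^2$. If $e=0$, it vanishes for $t<0$. So if $e=0$ or $e\le u_0$, the right side is at most $3u^2H^2$, contradicting $\delta>0$. Hence $e>\max(u_0,0)$.

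The Hodge index theorem, applied with the nef class $D_e|_S$, gives
$$\mathrm{vol}(D_t|_S)\le\frac{(t+e)_+^2}{2e}H^2 .$$
The right side of (4.4) is therefore at most $3H^2\big(\frac43e^2+u^2-e^2\big)$. We conclude that
$$\delta\le e^2H^2 .\tag{4.5}$$

Next we show that a divisor of $Y$ computes $e$. For each rational $t>u_0$, fix an effective $\mathbb Q$-divisor numerically equivalent to $D_t$. As $C$ is very general, every horizontal component of these countably many divisors meets $S$ in an integral curve, by Bertini's theorem.

Take a rational $t\in(u_0,e)$. Every curve of $S$ on which $D_t$ is negative is horizontal and lies on the divisor fixed for $t$. There are finitely many such curves, and one of them has degree zero against $D_e$. It is $E\cap S$ for a prime divisor $E$. In (4.1) it has $c=-eH^2$, so squaring (4.1) gives
$$2eH^2=-\Gamma^2/m^2-\nu_H(E).$$

Adjunction and the Riemann–Hurwitz formula give
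$$\Gamma^2+m\big(2g(C)-2+L\cdot H\big)=2p_a(\Gamma)-2\ge m\big(2g(C)-2\big).$$
Thus $-\Gamma^2\le mL\cdot H$. If $C$ is a line in $\mathbb P^2$, then $p_a(\Gamma)\ge0$ gives $-\Gamma^2\le m+2$. Together with (4.5), this proves both statements. ∎

*Proof of Theorem 1.1.* Both sides of each inequality are continuous in $\xi$, so we may take $\xi\in\mathrm{Sel}$. By Theorem 3.2 we must bound $4\delta$, and we may assume $\delta>0$.

The element $\xi+v_E$ is represented by $(Y_K,E/m)$, so it lies in $A[m]$. Hence $d(\xi,A[m])\le|v_E|$. Over $\mathbb P^2$, the claim now follows from Proposition 4.1 and (4.2).

For general $B$, take $H=kL+H_0$ with $H_0$ very ample, and let $k\to\infty$. Proposition 4.1 bounds $m$ and $|v_E|$ independently of $k$. Since $v_E$ has bounded denominator, the pair $(m,v_E)$ is constant along a subsequence. Dividing by $k$ and passing to the limit gives
$$2\sqrt{\delta L^2}\le L^2/m-|v_E|^2 .\qquad∎$$

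## 5 Averaging over the Gauge Group

The Fourier series of the fourth Bernoulli polynomial gives
$$\gamma(x):=\frac1{30}-w(x)=\frac3{\pi^4}\sum_{j\ge1}\frac{\cos2\pi jx}{j^4},\qquad\int_0^1\gamma^2=\frac1{2100}.$$
Put $G=\sum_i\gamma\circ x_i$ and $s=\chi/60$. By Lemma 2.1,
$$y:=L^2-\mathrm{wt}=G-s .$$
Theorem 1.1 is an upper bound on $y$.

All Fourier coefficients of $\gamma$ are nonnegative, and the mean of a character over a compact group is $0$ or $1$. Therefore the means over any compact subgroup of $A$ satisfy
$$\langle G\rangle\ge0,\qquad\langle G^2\rangle\ge\frac N{2100},\qquad\langle G^3\rangle\ge0 .\tag{5.1}$$
In particular, $\langle y\rangle\ge-\chi/60$.

### 5.1 The first moment

*Proof of Theorem 1.2.* For (a), average over the preimage of the cyclic subgroup of order $n$. On a component of order $m$, Theorem 1.1 gives $y\le L^2/m^2$.

For (b), average over the circle $\{tP\}$, where $P$ is a generator. It has $\varphi(m)$ points of order $m$, and $\frac13|tP|^2=bt^2$. The numbers $\kappa_m$ decrease with $m$. So for any nondecreasing $\Psi$ with $\Psi(0)=0$, Theorem 1.1 gives
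$$\langle\Psi(y_+)\rangle\le\frac1{\sqrt b}\sum_{m\ge1}\varphi(m)\int_{\mathbb R}\Psi\big((\kappa_m-v^2)_+^2\big)\,dv .\tag{5.2}$$

For $\Psi(y)=y$, the integral equals $\frac{16}{15}\kappa_m^{5/2}$. The terms $m\le6$ of $\sum\varphi(m)\kappa_m^{5/2}$ add up to less than $17.44$. The remaining terms add up to at most $(9/7)^{5/2}\cdot2/\sqrt6<1.54$. Thus
$$\sum_{m\ge1}\varphi(m)\kappa_m^{5/2}<19,\tag{5.3}$$
and $-\chi\sqrt b\le64\cdot19=1216$.

By Lemma 2.1, $N\le273$. Write $q_i^2=\theta b$. Corollary 3.3 and the Cauchy–Schwarz inequality for the other charges give $\theta^2+(18-\theta)^2/272\le3$. Hence
$$q_i^2<\tfrac32b ,\tag{5.4}$$
which proves the last claim. ∎

### 5.2 The third moment

*Proof of Theorem 1.3.* Let $B=\mathbb P^2$ and suppose $\chi\ge0$. For $a\ge2s$, put $\Psi(y)=y(y+s+a)^2$, so that
$$\Psi(y)=G^3+(2a-s)G^2+a(a-2s)G-sa^2 .$$
We have $\Psi(y)\le\Psi(y_+)$ and $N=270+30s$. So (5.1) gives
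$$\langle\Psi(y_+)\rangle\ge(2a-s)\frac{270+30s}{2100}-sa^2 .\tag{5.5}$$

(a) Here $A=\mathrm{Sha}$. Average over a cyclic subgroup of order $n$. An element of order $m$ has $y\le\kappa_m^2$. We have $\kappa_1^2=9$ and $\kappa_2^2=1$, while $\kappa_m^2\le25/(9m^2)<0.309$ for $m\ge3$.

If $\chi<0$, then $\chi\le-2$. The first moment gives $2n\le60(10+\frac{25}9\log n)$, so $n<900$.

If $\chi\ge0$, then $s\le1/15$ by Lemma 2.1. Take $a=3/2$. The right side of (5.5) exceeds $0.229$, and $s+a<1.567$. Therefore
$$0.229\,n<9(10.567)^2+(2.567)^2+(1.876)^2\tfrac{25}9\log n<1012+10\log n .$$
This forces $n<4800$.

(b) By Theorem 1.2 we may assume $\chi\ge0$. Then $s\le1/10$ by Lemma 2.1. Take $a=1.1$. The right side of (5.5) is at least $0.152$, and $s+a\le1.2$.

In (5.2), the term $m=1$ is at most
$$\tfrac{2048}{3003}\,3^{13/2}+2.4\cdot\tfrac{256}{315}\,3^{9/2}+1.44\cdot\tfrac{16}{15}\,3^{5/2}<1159 .$$
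For $m\ge2$ we have $\kappa_m\le1$. By (5.3), these terms add up to less than $(2.2)^2\cdot\frac{16}{15}(19-3^{5/2})<18$.

Hence $\sqrt b<1177/0.152$, so $b<6\cdot10^7$. By (5.4), $|q_i|<9500$.

(c) We have $r\le28$ [GMPSW]. Lemma 2.1 then gives $N\le29L^2+39$, so $N\le300$ and $N\le68L^2$.

Let $A'$ be the preimage of a finite subgroup of $\mathrm{Sha}$. Divide $(\mathbb R/\mathbb Z)^N$ into cubes of side $1/10$. The preimage of some cube occupies a proportion at least $10^{-N}$ of $A'$. Translating it by one of its elements gives a set on which $\mathrm{wt}\le N/100<\frac34L^2$.

On this set, only $m=1$ can attain the maximum in Theorem 1.1, and $d(\xi,0)^2<L^2/2\le9/2$. A Euclidean ball of squared radius $9/2$ has volume at most $e^{9\pi/2}<10^7$ in every dimension. Thus $A'$ has volume less than $10^{307}$. This volume is the number of components times $\sqrt{\mathrm{Reg}}$. Since $\mathrm{Sha}$ is a torsion group, the claim follows. ∎

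## 6 Massless Charge Sufficiency

We prove Theorem 1.4. After subtracting a multiple of $\sigma$, assume that $\mu$ has degree zero on the fibers. Choose $n\ge3$ such that $n\mu$ is the class of a line bundle $M$.

**Local roots.** Cover $B$ by small balls $U$ such that $X_U$ retracts onto its central fiber. We have $H^2(X_U,\mathcal O)=0$, and $H^2(X_U,\mathbb Z)$ is dual to the free group on the components of that fiber. By hypothesis, there is a line bundle $M_U$ with first Chern class $\mu$. Since $H^1(X_U,\mathcal O)$ is divisible, we may arrange that $M_U^n\cong M|_{X_U}$.

Let $P_U$ be the meromorphic section of $W$ defined by $M_U$. On an overlap, $M_V\otimes M_U^{-1}$ is $n$-torsion and has degree zero on all fibral curves. It descends to $W$, which has rational singularities. So $P_V-P_U$ is an $n$-torsion section of the smooth locus of $W\to B$.

**The twisted model.** Reglue the pieces $W_U$ by these translations to obtain $Y\to B$. The translations preserve $\mathcal O(n\sigma)$ up to pullbacks. Hence $Y$ embeds in a $\mathbb P^{n-1}$-bundle over $B$.

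The relative anticanonical bundle of that bundle shows that $Y$ is projective. It also gives a $\pi$-ample $\mathbb Q$-divisor $D$ that is locally $\mathbb Q$-linearly equivalent to $\sigma$. All fibers of $Y$ are integral, so Lemma 3.1 gives $\delta(D)=L^2/4$.

Apply Proposition 4.1 with $H=kL+H_0$, where $H_0$ is very ample. It produces a divisor $E$ with
$$0\le\nu_H(E)\le\frac{L\cdot H}m-\sqrt{L^2H^2}.$$
For large $k$ this forces $m=1$ and $\nu_H(E)=o(k)$.

By (4.2), $v_E=0$ for large $k$, because $v_E$ has bounded denominator. By (4.3) and the hypothesis $L\cdot\Sigma>0$, the divisor $E$ contains no singular curve of $Y$.

In each chart, $E$ is therefore a torsion meromorphic section $\tau_U$ of $W$. Over the general point of each $\Sigma$ it meets the same fiber component of $X$ as $\sigma$ does.

**Integrality.** We have $\tau_V-\tau_U=P_V-P_U$. So the sections $P_U-\tau_U$ glue to a rational section $P$. The class $\mu-[P]+\sigma$ is trivial in the rational Picard group of the generic fiber. Hence
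$$\mu-[P]+\sigma\equiv\sum c_jE_j\pmod{\pi^*\mathrm{Pic}(B)_{\mathbb Q}},$$
where the $E_j$ are the exceptional divisors of $X\to W$. By flatness, each $E_j$ lies over a curve $\Sigma$.

Near a general point of $\Sigma$, the bundle $M_U$ differs from $[P_U]-\sigma$ by an integral vertical divisor. Also, $P_U$ and $P$ meet the same component there. So $\sum c_jE_j$ has the same degrees on the fiber components as an integral combination of the exceptional ones. The Cartan matrix is nondegenerate, so every $c_j$ is an integer. ∎

## 7 Illustrative Examples

### 7.1 Discrete gauge groups

Let $B=\mathbb P^2$ and $r=0$, and let $\xi$ have prime order $p$. We have $\sum_{k=1}^{p-1}w(k/p)=(p^4-1)/(30p^3)$. Summing Theorem 1.1 over the nonzero multiples of $\xi$ gives
$$N\,\frac{p^4-1}{30p^3}\ge(p-1)(9-\kappa_p^2).$$

| $p$ | $2$ | $3$ | $5$ | $7$ |
|---|---|---|---|---|
| $N\ge$ | $128$ | $176$ | $215$ | $231$ |
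| $\chi\ge$ | $-284$ | $-188$ | $-110$ | $-78$ |

The first column is attained. Consider the Calabi–Yau threefold
$$y^2=a_2u^4+a_4u^3v+a_6u^2v^2+a_8uv^3+a_{10}v^4,$$
with $a_i$ general of degree $i$. It has Picard number two. The bisection $E=\{v=0\}$ is a smooth quadric, so $E^3=8$ and $\pi_*E^2=-4H$.

Thus $\delta(E/2)=1/4$ and $\mathrm{wt}(\xi)=8=9-\kappa_2^2$, which is equality in Theorem 1.1. Every reducible fiber has $x_i=\frac12$. Hence $N=128$ and $\chi=-284$.

### 7.2 U(1)-models

Let $B=\mathbb P^2$ and $r=1$. Suppose all nonzero charges are $\pm1$ or $\pm2$, as in the models of Morrison and Park [MP]. Corollary 3.3 gives $b(24-b)$ hypermultiplets of charge $\pm1$, so the anomaly equations permit heights up to $24$.

For $b\ge8$, Theorem 1.1 at $\xi=P/2$ reads $b(24-b)/16\ge8$. Therefore $b\le16$.

One of the infinite families of [TT] has $54$ hypermultiplets of each of the charges $q$, $q'$ and $q+q'$, for coprime positive integers $q$ and $q'$. Here $b=6(q^2+qq'+q'^2)\ge18$. Exactly two of the three charges are odd, so $\mathrm{wt}(P/2)=108/16<8$. No member of this family is the spectrum of an abelian model of rank one.

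## 8 Discussion

A point chosen at random in $(\mathbb R/\mathbb Z)^N$ has mean weight $N/30$. Geometry requires weight about $L^2$ from every element of the gauge group far from the identity. These two numbers differ by exactly $\chi/60$. This is why a negative Euler characteristic bounds the group directly. When $\chi\ge0$, it is at most twice the Picard number, and over $\mathbb P^2$ with $r\le1$ the higher moments close the gap.

The constants in Theorem 1.3 are surely far from optimal, especially in part (c). Theorem 1.1 applies to each element of the group separately, and the examples show that it is much stronger than its averages.

Theorems 1.1–1.3 concern abelian models only. Proposition 4.1 already allows nonabelian factors. Extending the bounds to that case would require a version of Theorem 3.2 that includes the vector multiplets, which are expected to enter the weight with the opposite sign.

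## References

[Be] A. Beauville, *Sur le nombre maximum de points doubles d'une surface dans $\mathbb P^3$*, Journées de géométrie algébrique d'Angers (1979).

[BKL] J. Bryan, S. Katz, N. C. Leung, *Multiple covers and the integrality conjecture for rational curves in Calabi–Yau threefolds*, J. Algebraic Geom. 10 (2001).

[BL] C. Birkar, S.-J. Lee, *A Picard rank bound for base surfaces of elliptic Calabi–Yau 3-folds*, arXiv:2507.06317.

[DG] I. Dolgachev, M. Gross, *Elliptic threefolds I: Ogg–Shafarevich theory*, J. Algebraic Geom. 3 (1994).

[EG] D. Edidin, W. Graham, *Equivariant intersection theory*, Invent. Math. 131 (1998).

[EJK] M. Esole, P. Jefferson, M. J. Kang, *Euler characteristics of crepant resolutions of Weierstrass models*, arXiv (2017).

[FHS] S. Filipazzi, C. Hacon, R. Svaldi, *Boundedness of elliptic Calabi–Yau threefolds*, arXiv:2112.01352.

[Fr] R. Friedman, *Simultaneous resolution of threefold double points*, Math. Ann. 274 (1986).

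[GKK] T. Grimm, A. Kapfer, J. Keitel, *Effective action of 6D F-theory with U(1) factors: rational sections make Chern–Simons terms jump*, JHEP (2013).

[GMPSW] A. Grassi, R. Miranda, K. Paranjape, V. Srinivas, T. Weigand, *Bounds on the Mordell–Weil rank of elliptic fibrations*, arXiv:2603.24666.

[Gr] M. Gross, *A finiteness theorem for elliptic Calabi–Yau threefolds*, Duke Math. J. 74 (1994).

[KM] J. Kollár, S. Mori, *Classification of three-dimensional flips*, J. Amer. Math. Soc. 5 (1992).

[Ko] J. Kollár, *Flops*, Nagoya Math. J. 113 (1989).

[Le] V. Levenshtein, *Universal bounds for codes and designs*, Handbook of Coding Theory (1998).

[LM] R. Lazarsfeld, M. Mustață, *Convex bodies associated to linear series*, Ann. Sci. Éc. Norm. Supér. 42 (2009).

[MP] D. Morrison, D. Park, *F-theory and the Mordell–Weil group of elliptically-fibered Calabi–Yau threefolds*, JHEP (2012).

[MT] D. Morrison, W. Taylor, *Charge completeness and massless charge lattices in F-theory models of supergravity*, JHEP (2021).

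[Pa] D. Park, *Anomaly equations and intersection theory*, JHEP (2012).

[PS] B. Pioline, T. Schimannek, *Modularity of the topological string on genus one fibered Calabi–Yau threefolds with N-sections*, preprint (2025).

[RT] N. Raghuram, W. Taylor, *Large U(1) charges in F-theory*, JHEP (2018).

[Sh] T. Shioda, *On the Mordell–Weil lattices*, Comment. Math. Univ. St. Pauli 39 (1990).

[TT] W. Taylor, A. Turner, *An infinite swampland of U(1) charge spectra in 6D supergravity theories*, JHEP (2018).
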